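\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{structure}{Structure of the article}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\T}{\mathcal{T}}
\def\C{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rea}{\operatorname{Re}}

\title[Absorbing Cantor bouquets]{A short proof of the existence of\\ absorbing Cantor bouquets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ belong to the Eremenko--Lyubich class, and suppose that some multiple $\lambda f$ of disjoint type has a Cantor bouquet as its Julia set. Pardo-Sim\'on proved that $J(f)$ then contains strongly absorbing Cantor bouquets arbitrarily close to infinity. We give a short proof of this theorem. It consists of one distance estimate along hairs and one contraction argument, and it uses no quasiconformal maps.
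\end{abstract}

\maketitle

\section{Introduction}

For many transcendental entire functions $f$, the \emph{escaping set}
\[ I(f):=\{z\in\C : f^n(z)\to\infty\} \]
is organised into curves, much as the basin of infinity of a polynomial is organised into external rays. Benini and Rempe \cite{BR} call $f$ \emph{criniferous} if, for each $z\in I(f)$ and all large $n$, one can join $f^n(z)$ to $\infty$ by an arc $\gamma_n$, so that $f\colon\gamma_n\to\gamma_{n+1}$ is a bijection and $\min_{w\in\gamma_n}|w|\to\infty$. The usual setting is the \emph{Eremenko--Lyubich class} $\B$ of transcendental entire functions whose set $S(f)$ of singular values is bounded. Functions of finite order in $\B$ are criniferous, but some functions in $\B$ are not \cite{RRRS}.

A map $g\in\B$ is of \emph{disjoint type} if its Fatou set is connected and contains the closure of $\bigcup_{n\ge0}g^n(S(g))$ as a compact subset. If $f\in\B$, then $\lambda f$ is of disjoint type for all small $\lambda\neq0$. When such a map has finite order, Bara\'nski, Jarque and Rempe \cite{BJR} showed that its Julia set has the following form, which goes back to Aarts and Oversteegen \cite{AO}.

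\begin{defn}[Cantor bouquet]\label{def_brush}
A \emph{straight brush} is a closed subset of $\R^2$ of the form
\[ B=\bigcup_{y\in A}[t_y,\infty)\times\{y\},\qquad t_y\ge0, \]
where $A$ is a dense subset of $\R\setminus\Q$, and each $y\in A$ is approached, both from below and from above, by sequences $(y_j)$ in $A\setminus\{y\}$ with $t_{y_j}\to t_y$. A \emph{Cantor bouquet} is the image of a straight brush under a homeomorphism $\psi\colon\R^2\to\C$. Its \emph{hairs} are the sets $\psi([t_y,\infty)\times\{y\})$, and its \emph{endpoints} are the points $\psi(t_y,y)$.
\end{defn}

Pardo-Sim\'on \cite{P} introduced the class of functions for which this conclusion holds, whatever their order.

\begin{defn}[The class $\CB$]
A function $f\in\B$ lies in $\CB$ if there is $\lambda\ne0$ such that $\lambda f$ is of disjoint type and $J(\lambda f)$ is a Cantor bouquet.
\end{defn}

In \cite{P}, $\lambda$ is taken small so as to make $\lambda f$ of disjoint type. We shall work with one arbitrary $\lambda$ as in the definition. For $R>0$, put
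\[ J_R(f):=\{z\in J(f) : |f^n(z)|\ge R\text{ for all }n\ge1\}. \]
A Cantor bouquet $X\subset J(f)$ is called \emph{strongly absorbing} if $f(X)\subset X$ and $X$ contains one of the sets $J_R(f)$. Our purpose is to reprove the main result of \cite{P}, together with its principal consequence.

\begin{thm}[{\cite[Theorems 1.6 and 1.4]{P}}]\label{thm_main}
Let $f\in\CB$ and $Q>0$. Then there is a strongly absorbing Cantor bouquet $X\subset J_Q(f)$. Moreover, $f$ is criniferous.
\end{thm}

For finite compositions of functions of finite order in $\B$, such bouquets were found earlier in \cite[Theorem 1.6]{BJR}. Pardo-Sim\'on and Rempe later proved a converse \cite[Theorems 1.4 and 1.5]{PR}.

We keep the two-step plan of \cite{P} and give a different proof of each step. The first step concerns $g=\lambda f$. One takes a domain $\Omega$ that is a large square in the coordinates of the brush, and shows that the points of $J(g)$ whose orbits avoid $\Omega$ form a Cantor bouquet. The difficulty is the continuity of the projection of $J(g)$ onto this set along hairs. The domain, the set and the projection are all taken from \cite[\S3]{P}. There, the projection is obtained as a uniform limit of finite-time projections, each shown to be continuous by means of nested neighbourhoods and a case analysis. We use no approximants. The point is that if $g^n(z)\in\Omega$, then $z$ is exponentially close to every point before it on its hair (Lemma~\ref{lem_return}). Hence, away from endpoints, only boundedly many iterates need to be checked, and continuity follows at once.

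The second step passes from $g$ to $f$. In \cite{P} it relies on several results of Rempe \cite[\S3]{R09}: conjugacies between maps of disjoint type, a conjugacy near infinity, a description of its image, and its quasiconformal extension to the plane, which comes from the $\lambda$-lemma. We replace all of these by the following statement, which we prove directly.

\begin{prop}[Conjugacy after a cut-off]\label{prop_conj}
Let $g$ be of disjoint type and let $f=ag+b$, where $a,b\in\C$ and $a\neq0$. Then there are homeomorphisms $\theta,h\colon\C\to\C$ such that $h$ is the identity outside a bounded set and
\[ \theta\circ g\circ\theta^{-1}=h\circ f. \]
\end{prop}

The proof is the classical pull-back argument for expanding maps, which was brought to this setting in \cite[Theorems 3.1 and 3.2]{R09}; for a related interpolation see \cite[\S6]{R14}. What we add is a cut-off slow enough to preserve expansion. The pull-backs are then homeomorphisms of the whole plane, and they converge together with their inverses, so no extension theorem is needed.

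\begin{structure}
Section~\ref{sec_log} lists the four standard facts from complex dynamics that we quote. The first step is carried out in \S\ref{sec_bouquet}. Proposition~\ref{prop_conj} and Theorem~\ref{thm_main} are proved in \S\ref{sec_CB}.
\end{structure}

\subsection*{Basic notation}
We write $\D_R:=\{|z|<R\}$ and $\HH_r:=\{\Rea w>r\}$. Closures are taken in $\C$. The density and the distance of the hyperbolic metric of a domain $W$ are $\rho_W$ and $d_W$.

\section{Preliminaries: logarithmic coordinates and expansion}\label{sec_log}

In the first three statements, $g$ is a map of disjoint type.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=4pt]
\item\label{F_disc} There is a bounded Jordan domain $D\supset S(g)$ with $g(\overline D)\subset D$, and $J(g)$ is the set of points whose orbits never enter $D$. See \cite[Proposition 2.8]{M} and \cite[Proposition 3.2]{R16}. We put
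\[ W:=\C\setminus\overline D,\qquad V:=g^{-1}(W). \]
Thus $g\colon V\to W$ is a covering map, $J(g)\subset V$, and $\overline V\subset W$.

\item\label{F_log} Suppose that $0\in D$, and put $H:=\exp^{-1}(W)$ and $\T:=\exp^{-1}(V)$. There is a $2\pi i$-periodic holomorphic map $G\colon\T\to H$ with $\exp\circ\,G=g\circ\exp$. It maps each component $T$ of $\T$ conformally onto $H$, and we write $G_T^{-1}\colon H\to T$ for the inverse. See \cite[\S2]{EL} or \cite[\S3]{BJR}.

\item\label{F_exp} There is $\Lambda>1$ such that $\rho_W(g(z))\,|g'(z)|\ge\Lambda\,\rho_W(z)$ for all $z\in V$. In the setting of \ref{F_log}, this says that each $G_T^{-1}$ is $\Lambda^{-1}$-Lipschitz for $d_H$. See \cite[Lemma~3.1]{BJR}.

\item\label{F_esc} Every $f\in\B$ satisfies $I(f)\subset J(f)$. See \cite[Theorem 1]{EL}.
\end{enumerate}

\section{Cantor bouquets in Julia sets of disjoint type}\label{sec_bouquet}

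In this section, $g$ is of disjoint type and $J(g)=\psi(B)$ is a Cantor bouquet, with the notation of Definition~\ref{def_brush}. We order each hair by writing $\psi(x,y)\prec\psi(x',y)$ when $x<x'$.

A \emph{box} is a domain $\Omega=\psi((-q,q)^2)$ with $q>0$ rational; compare \cite[Proposition~3.2]{P}. Every bounded set lies in a box. For each box $\Omega$,
\begin{equation}\label{eq_box}
z\prec z'\ \text{ and }\ z\notin\Omega\quad\Longrightarrow\quad z'\notin\overline\Omega.
\end{equation}
Indeed, let $z=\psi(x,y)$ and $z'=\psi(x',y)$. Since $x\geq 0$ and $y$ is irrational, $z\notin\Omega$ forces either $|y|>q$ or $x'>x\ge q$.

The next lemma is a weak form of \cite[Proposition 3.3]{P}.

\begin{lem}[Order is preserved]\label{lem_order}
The map $g$ sends each hair into a hair, preserves the relation $\prec$, and tends to $\infty$ along each hair.
\end{lem}

\begin{proof}
The hairs are the components of $J(g)$, because $\R\setminus\Q$ is totally disconnected. So for each $y\in A$ there are $y'\in A$ and a continuous function $u\geq 0$ with $g(\psi(x,y))=\psi(u(x),y')$ for $x\ge t_y$. As $J(g)$ contains no critical value, $u$ is locally injective, and hence strictly monotone. As $J(g)$ contains no asymptotic value, $u$ has no finite limit at $+\infty$. Hence $u$ increases to $+\infty$.
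\end{proof}

\begin{lem}[Late visits start near endpoints]\label{lem_return}
For each box $\Omega$ there is $C>0$ such that, for all $n\ge0$,
\[ z\prec z'\ \text{ and }\ g^n(z')\in\Omega\quad\Longrightarrow\quad d_W(z,z')\le C\Lambda^{-n}. \]
In particular, every point of $J(g)$ other than an endpoint belongs to $I(g)$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ meets $J(g)$. Choose $\delta>0$ so that the closed Euclidean $\delta$-neighbourhood $E$ of the compact set $J(g)\cap\overline\Omega$ lies in $W$. Since $\psi$ is uniformly continuous on $[-q,q]^2$, there is $m$ such that every subarc of a hair lying in $\Omega$ can be cut into $m$ arcs of diameter at most $\delta$. Each of these lies, together with its chord, in a closed disc contained in $E$. So the whole subarc is homotopic in $W$, with fixed ends, to a polygonal path of hyperbolic length at most $C:=m\delta\max_E\rho_W$.

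Now let $\alpha$ be the piece of hair from $z$ to $z'$. By Lemma~\ref{lem_order}, $g^n(\alpha)$ is a piece of hair whose last point is $g^n(z')\in\Omega$. By \eqref{eq_box}, all of $g^n(\alpha)$ lies in $\Omega$, so it admits a homotopy as above. Since $V\subset W$, we can lift this homotopy $n$ times through the covering $g\colon V\to W$ to a homotopy of $\alpha$. By \ref{F_exp}, we obtain a path from $z$ to $z'$ of hyperbolic length at most $C\Lambda^{-n}$.

If $z'$ is not an endpoint, fix $z\prec z'$. As $d_W(z,z')>0$, the orbit of $z'$ visits each box only finitely often.
\end{proof}

\begin{thm}[Orbits that avoid a box]\label{thm_box}
For each box $\Omega$, the set
\[ Y:=\{z\in J(g) : g^n(z)\notin\Omega\text{ for all }n\ge0\} \]
is a Cantor bouquet, and $Y\cap I(g)$ is dense in $Y$.
\end{thm}

\begin{proof}
The set $Y$ is closed. By Lemma~\ref{lem_order} and \eqref{eq_box},
\begin{equation}\label{eq_strict}
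z\prec z'\ \text{ and }\ g^n(z)\notin\Omega\quad\Longrightarrow\quad g^n(z')\notin\overline\Omega.
\end{equation}
Every hair meets $Y$. Indeed, by Lemma~\ref{lem_return} it contains a point $z$ with $g^n(z)\notin\Omega$ for all $n$ beyond some $n_0$, and by \eqref{eq_strict} every $z'\succ z$ has the same property. If $z'$ is far enough along the hair, then Lemma~\ref{lem_order} gives $g^n(z')\notin\Omega$ for $n\le n_0$ as well. Using \eqref{eq_strict} again, we conclude that
\[ \psi^{-1}(Y)=\bigcup_{y\in A}[s_y,\infty)\times\{y\} \]
for certain finite numbers $s_y\ge t_y$. The density of $Y\cap I(g)$ now follows from Lemma~\ref{lem_return}.

We claim that
\begin{equation}\label{eq_cont}
(x_j,y_j)\to(x,y)\ \text{ in }B\quad\Longrightarrow\quad\max(x_j,s_{y_j})\to\max(x,s_y).
\end{equation}
Since $Y$ is closed, $\liminf s_{y_j}\ge s_y$. So it suffices to fix $x'>\max(x,s_y)$ and show that $s_{y_j}\le x'$ for large $j$. We may assume that $x_j<x'$ for all $j$. Put
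\[ z_j:=\psi(x_j,y_j),\qquad z_j':=\psi(x',y_j),\qquad z':=\psi(x',y). \]
Then $z_j\prec z_j'$, and these two sequences converge to distinct points of $W$. Thus $\inf_jd_W(z_j,z_j')>0$, and Lemma~\ref{lem_return} provides $N$, independent of $j$, such that
\[ g^n(z_j')\notin\Omega\quad\text{for all }n\ge N\text{ and all }j. \]
For each of the finitely many $n<N$ we have $g^n(z')\notin\overline\Omega$, by \eqref{eq_strict} and because $x'>s_y$. Since $z_j'\to z'$, also $g^n(z_j')\notin\Omega$ for these $n$ once $j$ is large. Hence $z_j'\in Y$ for large $j$, which proves \eqref{eq_cont}.

Taking $x_j=t_{y_j}$ in \eqref{eq_cont}, we see that $s_{y_j}\to s_y$ whenever $y_j\to y$ and $t_{y_j}\to t_y$. So the sequences that Definition~\ref{def_brush} provides for $B$ also serve for $\psi^{-1}(Y)$, which is therefore a straight brush.
\end{proof}

By \eqref{eq_cont}, the map $\psi(x,y)\mapsto\psi(\max(x,s_y),y)$ is a continuous retraction of $J(g)$ onto $Y$. So we have also recovered the projection of \cite[Theorem 1.7]{P}.

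\section{Functions in the class \texorpdfstring{$\CB$}{CB}}\label{sec_CB}

\subsection*{Conjugacy after a cut-off}

\begin{proof}[Proof of Proposition~\ref{prop_conj}]
Conjugating $f$ and $g$ by the same translation only changes $b$, so we may assume that $0\in D$ and use \ref{F_log}. Choose $c>0$ with $\HH_c\subset H\subset\HH_{-c}$. By the Schwarz--Pick lemma,
\begin{equation}\label{eq_density}
\frac1{\Rea w+c}\le\rho_H(w)\le\frac1{\Rea w-c}\qquad\text{for }w\in\HH_c.
\end{equation}

\smallskip
\noindent\emph{The cut-off.} On some right half-plane, $\kappa(w):=\log(a+be^{-w})$ has a $2\pi i$-periodic holomorphic branch that is bounded, say $|\kappa|\le M$. Moreover, $\kappa'(w)\to0$ uniformly as $\Rea w\to+\infty$. For large $r>c$, let $\chi\colon\R\to[0,1]$ be $0$ on $(-\infty,r]$, affine on $[r,2r]$, and $1$ on $[2r,\infty)$. Define
\[ \Phi(w):=w+\chi(\Rea w)\,\kappa(w), \]
where $\Phi(w)=w$ outside $\HH_r$. The Euclidean Lipschitz constant of $\Phi-\id$ is at most $\varepsilon_r:=M/r+\sup_{\HH_r}|\kappa'|$, which tends to $0$ as $r\to\infty$. So for large $r$, the map $\Phi$ is a homeomorphism of $\C$ whose inverse is $(1-\varepsilon_r)^{-1}$-Lipschitz. It preserves $\HH_r$ and $H$, and it moves points by at most $M$. By \eqref{eq_density}, $\Phi^{-1}$ moves points of $H$ by a hyperbolic distance of at most $M/(r-c)$, and it multiplies hyperbolic lengths by at most
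\[ \frac1{1-\varepsilon_r}\cdot\frac{r+M+c}{r-c}. \]
We fix $r$ so large that this factor is at most $\Lambda^{1/2}$.

\smallskip
\noindent\emph{The pull-back.} Let $\Theta_0:=\id$, and define
\begin{equation}\label{eq_pullback}
\Theta_{n+1}:=\begin{cases}G_T^{-1}\circ\Phi^{-1}\circ\Theta_n\circ G&\text{on each component $T$ of $\T$},\\ \id&\text{on }\C\setminus\T.\end{cases}
\end{equation}
Each $\Theta_n$ is a homeomorphism of $\C$. Indeed, if this holds for $n$, then $\Phi^{-1}\circ\Theta_n$ maps $H$ onto itself, so $\Theta_{n+1}$ maps each $T$ homeomorphically onto itself. Furthermore, $\Theta_{n+1}(w)=w$ unless $g(e^w)\in\overline V\cup(\C\setminus\D_{e^r})$, and this condition defines a closed subset of $\C$ contained in $\T$. So $\Theta_{n+1}$ and its inverse equal the identity near each point of $\C\setminus\T$, which completes the induction. Since $G$ is periodic, each $\Theta_n$ commutes with translation by $2\pi i$.

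For self-maps $\Psi,\Psi'$ of $H$, write $d(\Psi,\Psi'):=\sup_{w\in H}d_H(\Psi(w),\Psi'(w))$. By \ref{F_exp},
\[ d(\Theta_1^{-1},\id)=d(\Theta_1,\id)\le d(\Phi^{-1},\id)<\infty. \]
On $T$ we have $\Theta_{n+1}^{-1}=G_T^{-1}\circ\Theta_n^{-1}\circ\Phi\circ G$. So \ref{F_exp} and the choice of $r$ give, for $n\ge1$,
\begin{align*}
d(\Theta_{n+1},\Theta_n)&\le\Lambda^{-1/2}\,d(\Theta_n,\Theta_{n-1}),\\
d(\Theta_{n+1}^{-1},\Theta_n^{-1})&\le\Lambda^{-1}\,d(\Theta_n^{-1},\Theta_{n-1}^{-1}).
\end{align*}
Thus $(\Theta_n)$ and $(\Theta_n^{-1})$ converge uniformly on the complete space $(H,d_H)$, and their limits are continuous and inverse to each other. As $\overline\T\subset H$, the limit $\Theta$ of $(\Theta_n)$ extends by the identity to a homeomorphism of $\C$. Letting $n\to\infty$ in \eqref{eq_pullback}, we obtain
\[ \Phi\circ G\circ\Theta=\Theta\circ G\quad\text{on }\T. \]

\smallskip
\noindent\emph{Return to the dynamical plane.} Both $\Theta$ and $\Phi$ commute with translation by $2\pi i$ and are the identity outside $H$. So they descend under $\exp$ to homeomorphisms $\theta$ and $\varphi$ of $\C$ that fix $\overline D$ pointwise, and $\varphi\circ g\circ\theta=\theta\circ g$ on $V$. If $z\notin V$, then $\theta(z)=z$ and $g(z)\in\overline D$, so both sides take the value $g(z)$. Hence $\theta\circ g\circ\theta^{-1}=\varphi\circ g$ on $\C$. Finally, $\varphi(z)=az+b$ for $|z|\ge e^{2r}$. Therefore $h(z):=\varphi((z-b)/a)$ is the identity outside a bounded set, and $\varphi\circ g=h\circ f$.
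\end{proof}

\subsection*{Absorbing bouquets}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $g=\lambda f$ be of disjoint type, with $J(g)=\psi(B)$ a Cantor bouquet. Take $\theta$ and $h$ from Proposition~\ref{prop_conj}. Choose a box $\Omega\supset D$ so large that $U:=\theta(\Omega)$ contains $\D_Q$ and $h$ is the identity outside $U$. We claim that
\[ X:=\{z\in\C : f^n(z)\notin U\text{ for all }n\ge0\} \]
has the required properties.

Since $h(U)=U$, the points $f(z)$ and $h(f(z))$ coincide as soon as one of them lies outside $U$. So $X$ is also the set of points whose orbits under $h\circ f=\theta\circ g\circ\theta^{-1}$ avoid $U$. By \ref{F_disc}, any $g$-orbit that avoids $\Omega$ lies in $J(g)$. Hence, with $Y$ as in Theorem~\ref{thm_box},
\[ X=\theta(Y)\qquad\text{and}\qquad f\circ\theta=\theta\circ g\ \text{ on }Y. \]
It follows that $X$ is a Cantor bouquet and that $X\cap I(f)$ is dense in $X$. By \ref{F_esc}, $X\subset J(f)$. The definition of $X$ now gives $f(X)\subset X$ and $X\subset J_Q(f)$. It also gives $J_R(f)\subset X$ whenever $\D_R$ contains the bounded set $U\cup f(U)$. So $X$ is strongly absorbing.

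To see that $f$ is criniferous, let $z\in I(f)$. For large $n$ we have $f^n(z)\in X$, say $f^n(z)=\theta(\psi(x_n,y_n))$. Let $\gamma_n\subset X$ be the image of $[x_n,\infty)\times\{y_n\}$ under $\theta\circ\psi$. By Lemma~\ref{lem_order}, $f$ maps $\gamma_n$ bijectively onto $\gamma_{n+1}$. Since $x_n\ge0$ and $(x_n,y_n)\to\infty$, these half-lines eventually miss any given compact set, and hence so do the arcs $\gamma_n$.
\end{proof}

\end{document}
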